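\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sH}{\mathsf{H}}

\begin{document}

\title[Differential ASI bialgebras and triangular matrices]
{Differential Antisymmetric Infinitesimal Bialgebras,\\
Triangular Matrices and Poisson Bialgebras}
\author{Claude}
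\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T10, 16W25, 17B62, 17B63}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lin, Liu and Bai that
differential antisymmetric infinitesimal (ASI) bialgebras, the corresponding
matched pairs of differential algebras and double constructions of differential
Frobenius algebras are equivalent. Multiplication by an element of $A$ on
$A\oplus A^*$ is a triangular $2\times2$ matrix with the comultiplication in its
corner. A rotation of the associator shows that only these matrices have to be
considered, and the compatibility axioms are then the entries of four matrix
identities. The theory without derivations is not assumed. The same matrices
prove that coherent derivations form the Lie algebra of the group of coherent
automorphisms, and they yield the necessary and sufficient condition for a
commutative and cocommutative differential ASI bialgebra to give a Poisson
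bialgebra.
\end{abstract}

\maketitle

\section{Introduction}

This paper simplifies the proof of the main theorem of Lin, Liu and Bai
\cite{LLB}, which characterizes differential antisymmetric infinitesimal (ASI)
bialgebras. The method is then applied to their theorems on coherent derivations
and on Poisson bialgebras. All three statements are proved in full from the
definitions.

\subsection{Differential ASI bialgebras and their doubles}

ASI bialgebras are associative counterparts of Drinfeld's Lie bialgebras
\cite{Dr}. They go back, under other names, to Zhelyabin \cite{Zh} and Aguiar
\cite{Ag}. Zhelyabin showed that they correspond to certain Frobenius algebra
structures on $D=A\oplus A^*$, and Bai \cite{Bai} developed this correspondence
through matched pairs. Lin, Liu and Bai extended it to differential algebras in
the sense of Ritt \cite{Ritt}; this is \cite[Theorem~3.14]{LLB}, and
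Theorem~\ref{thm:main} below. Versions for averaging operators and for
derivations with weight appear in \cite{HC,ZLYG}.

The proof in \cite{LLB} passes through eight intermediate statements on dual
bimodules, admissible maps, adjoint operators and matched pairs. It also quotes
the case without derivations from \cite[Theorems~2.2.1 and~2.2.3]{Bai}, where six
matched pair equations are reduced to two and these are compared with the
bialgebra axioms by means of structure constants.

We replace both layers by two observations. First, the associator of $D$, paired
with a fourth element, changes sign when its four arguments are rotated. So
associativity can be tested on the operators $\sR_a$, $\sL_a$ of right and left
multiplication by elements $a\in A$. Second, these operators are
\[
 \sR_a=\begin{pmatrix}R_a&\Delta_a\\0&L_a^*\end{pmatrix},\qquad
 \sL_a=\begin{pmatrix}L_a&\Delta_a^*\\0&R_a^*\end{pmatrix},
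\]
where $\Delta_a$ is the tensor $\Delta(a)$ viewed as a map $A^*\to A$. For a
derivation $\partial$ and a coderivation $\eth$, put $d=\diag(\partial,\eth^*)$.
The six compatibility axioms of a differential ASI bialgebra are then entries of
\[
 \sR_{ab}=\sR_b\sR_a,\qquad \sL_a\sR_b=\sR_b\sL_a,\qquad
 [d,\sR_a]=\sR_{\partial a},\qquad [d,\sL_a]=\sL_{\partial a}.
\]
Thus the three structures are descriptions of a single condition:
\[
 \xymatrix@C=1.3cm{
 \txt{double constructions\\ of differential\\ Frobenius algebras}
   \ar@{<->}[r]^-{\S\ref{ss:product}} &
 \txt{$A\oplus A^*$ is a\\ differential algebra}
   \ar@{<->}[d]^-{\S\ref{ss:main}} &
 \txt{matched pairs\\ of differential\\ algebras}
   \ar@{<->}[l]_-{\S\ref{ss:product}}\\
 & \txt{differential ASI bialgebras} &}
\]

Both observations have precedents. The rotation is the cyclic symmetry of the
associative operad \cite{GK}, and Ward \cite[Corollary~9.8]{Ward} obtains a
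correspondence of Manin triple type for every cyclic operad from an adjunction
with dioperads. Reading a cocycle from the off-diagonal block of the adjoint
action on a double is standard for Lie bialgebras and Poisson--Lie groups; see
\cite{LW} and \cite[Appendix~B]{DHT}. Our contribution is to combine the two into
an elementary proof of the results of \cite{LLB}.

\subsection{Coherent derivations}

The same matrices identify coherent derivations and coherent automorphisms with
the block diagonal derivations and automorphisms of $D$. These identifications
are due to \cite[Corollary~3.16, Lemma~3.21]{LLB}. We use them to obtain
\cite[Theorem~3.23]{LLB} without checking closure under products and brackets
axiom by axiom.

\subsection{Poisson bialgebras}

Poisson bialgebras were defined by Ni and Bai \cite{NB}, and Chen and Bai
\cite{CB} recently constructed them as quasiclassical limits of ASI bialgebras.
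A commutative and cocommutative differential ASI bialgebra with two derivations
carries a bracket and a cobracket, and \cite[Theorem~5.24]{LLB} determines
exactly when they form a Poisson bialgebra. The proof there expands one of the
three compatibility conditions and leaves the other two, including the Lie
bialgebra condition, as similar computations.

We use the fact that $D$ is always a Poisson algebra, even when its bracket does
not leave the bilinear form invariant. The Hamiltonian operators of elements of
$A$ are again triangular. Taking corners in the Leibniz rule, the Jacobi identity
and one determinant identity gives the exact error in each of the three
conditions.

\subsection{Layout of the paper}

Section~\ref{sec:double} reduces matched pairs and double constructions to one
product on $A\oplus A^*$. Section~\ref{sec:asi} completes the proof of the main
theorem and treats coherent derivations. Section~\ref{sec:poisson} contains the
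application to Poisson bialgebras.

Vector spaces are finite-dimensional over a field of any characteristic. Algebras
are associative and need not be unital. A star in the exponent denotes a dual
space or a transposed map, $\sigma$ is the flip of two tensor factors, and the
bracket of two operators is their commutator.

\section{Matched pairs and double constructions}\label{sec:double}

After fixing the definitions, we show that a double construction has only one
possible product, and that the matched pair conditions are the differential
algebra axioms for this product.

\subsection{Differential algebras, bimodules and matched pairs}

\begin{Definition}[\cite{LLB,Ritt}]
A \emph{differential algebra} $(A,\cdot,\Phi)$ is an algebra with a family
$\Phi=\{\partial_k\}_{k=1}^m$ of commuting derivations. A \emph{bimodule}
$(V,l,r,\{\alpha_k\})$ over it is an $A$-bimodule, with left action $l$ and right
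action $r$, together with commuting maps $\alpha_1,\dots,\alpha_m\in\End(V)$ such
that
\begin{equation}\label{eq:bimod}
 [\alpha_k,l(a)]=l(\partial_ka),\qquad [\alpha_k,r(a)]=r(\partial_ka),
 \qquad\forall a\in A,\ 1\le k\le m.
\end{equation}
\end{Definition}

\begin{Definition}[\cite{LLB}]\label{def:matched}
Differential algebras $(A,\cdot,\Phi_A)$, $(B,\cdot,\Phi_B)$ and linear maps
$l_A,r_A\colon A\to\End(B)$, $l_B,r_B\colon B\to\End(A)$ form a \emph{matched
pair} if $(B,l_A,r_A,\Phi_B)$ is a bimodule over $(A,\cdot,\Phi_A)$,
$(A,l_B,r_B,\Phi_A)$ is a bimodule over $(B,\cdot,\Phi_B)$, and the product
\[
 (a+b)\star(a'+b')=\big(aa'+r_B(b')a+l_B(b)a'\big)
 +\big(bb'+l_A(a)b'+r_A(a')b\big)
\]
on $A\oplus B$ is associative.
\end{Definition}

\subsection{The product on the double}\label{ss:product}

Fix differential algebras $(A,\cdot,\Phi=\{\partial_k\}_{k=1}^m)$ and
$(A^*,\circ,\Psi^*=\{\eth_k^*\}_{k=1}^m)$, and put $D=A\oplus A^*$. We use the
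letters $a,b,c$ for elements of $A$, $\xi,\eta,\zeta$ for elements of $A^*$, and
$x,y,z,w$ for elements of $D$. Elements of $A\cup A^*$ are called
\emph{homogeneous}. Set
\[
 \B(a+\xi,b+\eta)=\langle\xi,b\rangle+\langle\eta,a\rangle,\qquad
 d_k=\diag(\partial_k,\eth_k^*).
\]
The form $\B$ is symmetric and nondegenerate, and the $d_k$ commute.

\begin{Definition}[\cite{Bai,LLB}]
A \emph{double construction of differential Frobenius algebra} associated to
$(A,\cdot,\Phi)$ and $(A^*,\circ,\Psi^*)$ is an associative product on $D$,
extending $\cdot$ and $\circ$, for which every $d_k$ is a derivation and $\B$ is
\emph{invariant}, meaning that $\B(xy,z)=\B(x,yz)$.
\end{Definition}

Write $L_a,R_a\in\End(A)$ and $L_\xi,R_\xi\in\End(A^*)$ for the left and right
multiplications in the two algebras. Write $R_A^*$ for the map $a\mapsto R_a^*$,
and define $L_A^*$, $R_{A^*}^*$, $L_{A^*}^*$ likewise. For
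$(l_A,r_A,l_B,r_B)=(R_A^*,L_A^*,R_{A^*}^*,L_{A^*}^*)$, the product in
Definition~\ref{def:matched} is
\begin{equation}\label{eq:star}
 (a+\xi)\star(b+\eta)=\big(ab+L_\eta^*a+R_\xi^*b\big)
 +\big(\xi\circ\eta+R_a^*\eta+L_b^*\xi\big).
\end{equation}
From now on $\star$ denotes this product, whether or not it is associative.

\begin{Lemma}\label{lem:unique}
The product $\star$ is the unique bilinear product on $D$ that extends $\cdot$
and $\circ$ and makes $\B$ invariant.
\end{Lemma}

\begin{proof}
Since $\B$ is symmetric, invariance says that $\B(xy,z)$ is unchanged by rotating
$(x,y,z)$. This holds for $\star$, because by \eqref{eq:star}
\begin{align*}
 \B\big((a+\xi)\star(b+\eta),c+\zeta\big)
 ={}&\langle\zeta,ab\rangle+\langle\xi,bc\rangle+\langle\eta,ca\rangle\\
 &+\langle\xi\circ\eta,c\rangle+\langle\eta\circ\zeta,a\rangle
 +\langle\zeta\circ\xi,b\rangle.
\end{align*}
Among three homogeneous elements, two lie in the same summand, and a rotation
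puts them in the first two places. So for any product as in the statement,
$\B(xy,z)$ is determined by $\cdot$ and $\circ$. As $\B$ is nondegenerate, so is
$xy$.
\end{proof}

\begin{Proposition}\label{pro:double}
Each of the following holds if and only if $(D,\star,\{d_k\})$ is a differential
algebra:
\begin{enumerate}
\item a double construction associated to $(A,\cdot,\Phi)$ and
$(A^*,\circ,\Psi^*)$ exists;
\item these differential algebras and $R_A^*,L_A^*,R_{A^*}^*,L_{A^*}^*$ form a
matched pair.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) This follows from Lemma~\ref{lem:unique}.

(2) Both conditions include associativity of $\star$, so assume it. Then
$A^*\cong D/A$ is an $A$-bimodule and $A\cong D/A^*$ is an $A^*$-bimodule, with
the stated actions. Each $d_k$ already obeys the Leibniz rule on $A$ and on
$A^*$. For the products $a\star\xi$ and $\xi\star a$, the $A^*$-components of the
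Leibniz rule are the equations \eqref{eq:bimod} for the first bimodule, and the
$A$-components are those for the second.
\end{proof}

\section{Differential ASI bialgebras via triangular matrices}\label{sec:asi}

We write the multiplication operators of $D$ as matrices and read the bialgebra
axioms from their entries. Coherent automorphisms are then handled in the same
way.

\subsection{The axioms and the multiplication operators}

Let $\Delta\colon A\to A\otimes A$ be the transpose of $\circ$, and let
$\Psi=\{\eth_k\}_{k=1}^m$. That $(A^*,\circ,\Psi^*)$ is a differential algebra
means that $(A,\Delta,\Psi)$ is a \emph{differential coalgebra}: $\Delta$ is
coassociative and the $\eth_k$ are commuting \emph{coderivations}, that is,
$\Delta\eth_k=(\eth_k\otimes\id+\id\otimes\eth_k)\Delta$.

\begin{Definition}[\cite{Bai,LLB}]
An algebra and coalgebra $(A,\cdot,\Delta)$ is an \emph{ASI bialgebra} if, for
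all $a,b\in A$,
\begin{gather}
 \Delta(ab)=(R_b\otimes\id)\Delta(a)+(\id\otimes L_a)\Delta(b),\label{eq:asi1}\\
 (L_a\otimes\id-\id\otimes R_a)\Delta(b)
 =\sigma(\id\otimes R_b-L_b\otimes\id)\Delta(a).\label{eq:asi2}
\end{gather}
A differential algebra $(A,\cdot,\Phi)$ and a differential coalgebra
$(A,\Delta,\Psi)$ form a \emph{differential ASI bialgebra} if
\eqref{eq:asi1}--\eqref{eq:asi2} hold and every pair
$(\partial,\eth)=(\partial_k,\eth_k)$ satisfies the admissibility conditions
\begin{alignat}{2}
 \eth(a)b&=a\,\partial(b)+\eth(ab),&\qquad
 a\,\eth(b)&=\partial(a)b+\eth(ab),\label{eq:adm}\\
 (\partial\otimes\id)\Delta&=(\id\otimes\eth)\Delta+\Delta\partial,&\qquad
 (\id\otimes\partial)\Delta&=(\eth\otimes\id)\Delta+\Delta\partial.
 \label{eq:coadm}
\end{alignat}
\end{Definition}

Identify $a\otimes b\in A\otimes A$ with the map $A^*\to A$,
$\xi\mapsto\langle\xi,b\rangle a$. Then
\begin{equation}\label{eq:dict}
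 (f\otimes g)(t)=f\,t\,g^*,\qquad \sigma(t)=t^*,\qquad
 \forall t\in A\otimes A,\ f,g\in\End(A).
\end{equation}
Write $\Delta_a$ for $\Delta(a)$ viewed as a map, so that
$\langle\eta,\Delta_a\xi\rangle=\langle\eta\circ\xi,a\rangle$. Thus
$R_\xi^*a=\Delta_a\xi$ and $L_\xi^*a=\Delta_a^*\xi$. Define
$\sL_x,\sR_x\in\End(D)$ by $\sL_xy=x\star y$ and $\sR_xy=y\star x$. With respect
to $D=A\oplus A^*$, equation \eqref{eq:star} gives
\begin{equation}\label{eq:matrix}
 \sR_a=\begin{pmatrix}R_a&\Delta_a\\0&L_a^*\end{pmatrix},\qquad
 \sL_a=\begin{pmatrix}L_a&\Delta_a^*\\0&R_a^*\end{pmatrix},\qquad\forall a\in A.
\end{equation}
We call the upper right block of such a matrix its \emph{corner}.

\subsection{The equivalence theorem}\label{ss:main}

\begin{Lemma}\label{lem:assoc}
The product $\star$ is associative if and only if
\eqref{eq:asi1}--\eqref{eq:asi2} hold.
\end{Lemma}

\begin{proof}
By invariance and symmetry of $\B$,
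\[
 T(x,y,z,w):=\B\big((x\star y)\star z-x\star(y\star z),w\big)
 =\B(x\star y,z\star w)-\B(y\star z,w\star x).
\]
Hence $T(y,z,w,x)=-T(x,y,z,w)$. Take four homogeneous arguments. If at most one
lies in $A$, rotate them so that $x,y,z\in A^*$; then $T$ vanishes, since $\circ$
is associative. Otherwise two of them lie in $A$. These two are adjacent or
opposite in the cyclic order, so after a rotation $y,z\in A$ or $x,z\in A$.
Therefore $\star$ is associative if and only if
\[
 \sR_{ab}=\sR_b\sR_a,\qquad \sL_a\sR_b=\sR_b\sL_a,\qquad\forall a,b\in A.
\]
Insert \eqref{eq:matrix}. The diagonal blocks agree because $A$ is associative,
and the corners read
\[
 \Delta_{ab}=R_b\Delta_a+\Delta_bL_a^*,\qquad
 L_a\Delta_b+\Delta_a^*L_b^*=R_b\Delta_a^*+\Delta_bR_a^*.
\]
By \eqref{eq:dict}, these are \eqref{eq:asi1} and \eqref{eq:asi2}.
\end{proof}

\begin{Lemma}\label{lem:der}
Let $\partial,\eth\in\End(A)$. Then $d=\diag(\partial,\eth^*)$ is a derivation of
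$\star$ if and only if $\partial$ is a derivation, $\eth$ is a coderivation, and
\eqref{eq:adm}--\eqref{eq:coadm} hold.
\end{Lemma}

\begin{proof}
The Leibniz rule for $\xi\star\eta$ says that $\eth$ is a coderivation. Every
other product of homogeneous elements has a factor $a\in A$. So the remaining
cases say that, for all $a\in A$, the matrices
\begin{align*}
 [d,\sR_a]-\sR_{\partial a}&=\begin{pmatrix}
 [\partial,R_a]-R_{\partial a}&
 \partial\Delta_a-\Delta_a\eth^*-\Delta_{\partial a}\\
 0&(L_a\eth-\eth L_a-L_{\partial a})^*\end{pmatrix},\\
 [d,\sL_a]-\sL_{\partial a}&=\begin{pmatrix}
 [\partial,L_a]-L_{\partial a}&
 (\Delta_a\partial^*-\eth\Delta_a-\Delta_{\partial a})^*\\
 0&(R_a\eth-\eth R_a-R_{\partial a})^*\end{pmatrix}
\end{align*}
vanish. The upper left blocks express that $\partial$ is a derivation, the lower
right blocks express \eqref{eq:adm}, and the corners express \eqref{eq:coadm}.
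\end{proof}

We have now reached the main theorem.

\begin{Theorem}[{\cite[Theorem~3.14]{LLB}}]\label{thm:main}
For differential algebras $(A,\cdot,\Phi)$ and $(A^*,\circ,\Psi^*)$, with
$\Delta$ the transpose of $\circ$, the following are equivalent:
\begin{enumerate}
\item they admit a double construction of differential Frobenius algebra;
\item together with $R_A^*,L_A^*,R_{A^*}^*,L_{A^*}^*$, they form a matched pair
of differential algebras;
\item $(A,\cdot,\Delta,\Phi,\Psi)$ is a differential ASI bialgebra.
\end{enumerate}
Each condition says that $(D,\star,\{d_k\})$ is a differential algebra.
\end{Theorem}

\begin{proof}
The last assertion is Proposition~\ref{pro:double} for (1) and (2), and
Lemmas~\ref{lem:assoc} and~\ref{lem:der} for (3).
\end{proof}

\subsection{Coherent derivations and coherent automorphisms}

\begin{Definition}[\cite{LLB}]
On an ASI bialgebra, a \emph{coherent derivation} is a pair $(\partial,\eth)$ of
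a derivation and a coderivation subject to \eqref{eq:adm}--\eqref{eq:coadm}. A
\emph{coherent automorphism} is a pair $(\phi,\psi)$ of an algebra automorphism
and a coalgebra automorphism such that, for all $a,b\in A$,
\begin{alignat}{2}
 \psi(\phi(a)b)&=a\,\psi(b),&\qquad \psi(a\,\phi(b))&=\psi(a)b,\label{eq:aut1}\\
 (\phi\otimes\id)\Delta&=(\id\otimes\psi)\Delta\phi,&\qquad
 (\id\otimes\phi)\Delta&=(\psi\otimes\id)\Delta\phi.\label{eq:aut2}
\end{alignat}
\end{Definition}

We need two standard facts \cite[Chapter~3]{War}. A closed subgroup $G$ of a real
Lie group is a Lie subgroup, and its Lie algebra consists of the $X$ with
$\exp(tX)\in G$ for all $t\in\mathbb R$. An operator $d$ on a finite-dimensional
real algebra is a derivation if and only if every $e^{td}$ is an automorphism.
The superscript $\mathrm{op}$ denotes the opposite group or Lie algebra.

\begin{Theorem}[{\cite[Theorem~3.23]{LLB}}]
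The coherent automorphisms of a real ASI bialgebra form a closed Lie subgroup $G$
of $\GL(A)^{\mathrm{op}}\times\GL(A)$. The coherent derivations form its Lie
algebra, and hence a Lie subalgebra of
$\mathfrak{gl}(A)^{\mathrm{op}}\oplus\mathfrak{gl}(A)$.
\end{Theorem}

\begin{proof}
The map $\iota(\phi,\psi)=\diag(\phi,\psi^*)$ is a continuous homomorphism from
$\GL(A)^{\mathrm{op}}\times\GL(A)$ to $\GL(D)^{\mathrm{op}}$. The operator
$g=\iota(\phi,\psi)$ preserves $\star$ if and only if $\psi^*$ preserves $\circ$
and
\[
 g\sR_a=\sR_{\phi a}g,\qquad g\sL_a=\sL_{\phi a}g,\qquad\forall a\in A.
\]
By \eqref{eq:matrix}, the upper left blocks say that $\phi$ is multiplicative. Up
to transposition, the other blocks read
\[
 L_a\psi=\psi L_{\phi a},\qquad R_a\psi=\psi R_{\phi a},\qquad
 \phi\Delta_a=\Delta_{\phi a}\psi^*,\qquad \Delta_a\phi^*=\psi\Delta_{\phi a},
\]
which are \eqref{eq:aut1}--\eqref{eq:aut2}. So
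$G=\iota^{-1}(\operatorname{Aut}(D,\star))$ is a closed subgroup. Finally,
$\iota(e^{t\partial},e^{t\eth})=e^{td}$ for $d=\diag(\partial,\eth^*)$. Hence
$(\partial,\eth)$ lies in the Lie algebra of $G$ exactly when $d$ is a derivation,
that is, by Lemma~\ref{lem:der}, when $(\partial,\eth)$ is a coherent derivation.
\end{proof}

\section{Poisson bialgebras via Hamiltonian operators on the double}
\label{sec:poisson}

We compute the matrices of the Hamiltonian operators on $D$ and derive the
criterion for a Poisson bialgebra from their corners.

Throughout the section, $(A,\cdot,\Delta,\Phi,\Psi)$ is a commutative and
cocommutative differential ASI bialgebra with $m=2$. Thus $L_a=R_a$ and
$\Delta_a^*=\Delta_a$. By \eqref{eq:star} and Theorem~\ref{thm:main}, $D$ is a
commutative differential algebra. Put
\begin{gather}
 [a,b]=\ad_ab=\partial_1(a)\partial_2(b)-\partial_2(a)\partial_1(b),\qquad
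 \delta=(\eth_1\otimes\eth_2-\eth_2\otimes\eth_1)\Delta,\label{eq:induced}\\
 S=\eth_2\partial_1-\eth_1\partial_2,\qquad K_a=L_{Sa}-\ad_a.\notag
\end{gather}
As a map, $\delta(a)$ is
$\delta_a=\eth_1\Delta_a\eth_2^*-\eth_2\Delta_a\eth_1^*$.

\subsection{The Poisson algebra structure on the double}

A \emph{Poisson algebra} is a commutative algebra with a Lie bracket that is a
derivation in each argument. A \emph{Poisson coalgebra} is a triple
$(A,\delta,\Delta)$ whose dual is a Poisson algebra. Define
\[
 \sH_x=\sL_{d_1x}d_2-\sL_{d_2x}d_1,\qquad \{x,y\}=\sH_xy.
\]
It is classical that this makes $D$ a Poisson algebra. Indeed, the bracket is
alternating and is a derivation in each argument. As $d_1d_2=d_2d_1$, we have
$[\sH_x,\sH_y]=\sL_{u_1}d_2-\sL_{u_2}d_1$ with
$u_k=\{x,d_ky\}-\{y,d_kx\}=d_k\{x,y\}$, which is the Jacobi identity.

The subspaces $A$ and $A^*$ are Poisson subalgebras, with brackets $[\ ,\ ]$ and
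$\delta^*$. So $(A,[\ ,\ ],\cdot)$ is a Poisson algebra, $(A,\delta,\Delta)$ is a
Poisson coalgebra, and
\begin{equation}\label{eq:poisson}
 \sH_{ab}=\sL_a\sH_b+\sL_b\sH_a,\qquad \sL_{[a,b]}=[\sH_a,\sL_b],\qquad
 \sH_{[a,b]}=[\sH_a,\sH_b].
\end{equation}
The next lemma is the matrix form of two formulas that open the proof of
\cite[Theorem~5.24]{LLB}.

\begin{Lemma}\label{lem:H}
For all $a\in A$, we have
\[
 \sH_a=\begin{pmatrix}\ad_a&h_a\\0&K_a^*\end{pmatrix},\qquad\text{where}\quad
 h_a=\Delta_aS^*-\delta_a.
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:matrix}, the upper left block is $\ad_a$, the corner is
$\Delta_{\partial_1a}\eth_2^*-\Delta_{\partial_2a}\eth_1^*$, and the lower right
block is $(\eth_2L_{\partial_1a}-\eth_1L_{\partial_2a})^*$. Substitute
$\Delta_{\partial_ka}=\Delta_a\partial_k^*-\eth_k\Delta_a$ from \eqref{eq:coadm}
and $\eth_kL_c=L_{\eth_kc}-L_c\partial_k$ from \eqref{eq:adm}.
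\end{proof}

\begin{Lemma}\label{lem:M}
Let $M=\diag(S,-S^*)$. For all $a,b\in A$, we have
\begin{gather}
 L_{Sb}=SL_b-L_bS,\qquad \Delta_{Sb}=S\Delta_b+\Delta_bS^*,\label{eq:S}\\
 \sL_{[a,b]}M+\sL_{Sa}\sH_b-\sL_{Sb}\sH_a=0.\label{eq:det}
\end{gather}
\end{Lemma}

\begin{proof}
With respect to $\B$, every $\sL_x$ is self-adjoint and $d_k$ has adjoint
$\hat d_k=\diag(\eth_k,\partial_k^*)$. The adjoint of $[d_k,\sL_x]=\sL_{d_kx}$ is
$[\sL_x,\hat d_k]=\sL_{d_kx}$. Hence $Z_k=d_k+\hat d_k$ commutes with all
multiplications in $D$. Moreover,
\[
 M=\hat d_2d_1-\hat d_1d_2=Z_2d_1-Z_1d_2.
\]
For $X=d_1$ and $X=d_2$ we have
\[
 X(x\star y)=Xx\star y+x\star Xy,\qquad
 \{x,y\}\star Xz+\{y,z\}\star Xx+\{z,x\}\star Xy=0,
\]
the second sum being a $3\times3$ determinant with two equal rows. Applying $Z_k$
shows that both identities hold for $Z_kX$. So they hold for $M$. The first gives
$[M,\sL_b]=\sL_{Sb}$, whose top row is \eqref{eq:S}. The second, with $x=a$ and
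$y=b$, is \eqref{eq:det}.
\end{proof}

\subsection{The criterion for a Poisson bialgebra}

For an expression $F$ in $a$ and $b$, write $\Alt F=F(a,b)-F(b,a)$.

\begin{Definition}[\cite{NB}, as stated in \cite{LLB}]
A Poisson algebra $(A,[\ ,\ ],\cdot)$ and a Poisson coalgebra $(A,\delta,\Delta)$
form a \emph{Poisson bialgebra} if $(A,\cdot,\Delta)$ is an ASI bialgebra and the
following tensors vanish for all $a,b\in A$:
\begin{align*}
 C_1&=\delta(ab)-(L_a\otimes\id)\delta(b)-(L_b\otimes\id)\delta(a)
 -(\id\otimes\ad_a)\Delta(b)-(\id\otimes\ad_b)\Delta(a),\\
 C_2&=\Delta([a,b])-(\ad_a\otimes\id+\id\otimes\ad_a)\Delta(b)
 -(L_b\otimes\id-\id\otimes L_b)\delta(a),\\
 C_3&=\delta([a,b])-\Alt\big((\ad_a\otimes\id+\id\otimes\ad_a)\delta(b)\big).
\end{align*}
The vanishing of $C_3$ is the Lie bialgebra condition.
\end{Definition}

\begin{Theorem}[{\cite[Theorem~5.24]{LLB}}]\label{thm:poisson}
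With the bracket and cobracket \eqref{eq:induced},
$(A,[\ ,\ ],\cdot,\delta,\Delta)$ is a Poisson bialgebra if and only if the
tensors
\begin{align*}
 E_1&=(\id\otimes L_b-L_b\otimes\id)(S\otimes\id)\Delta(a)
 +(L_{Sa}\otimes\id)\Delta(b),\\
 E_2&=\Alt\big((S\otimes K_a-K_a\otimes S)\Delta(b)
 +(L_{Sa}\otimes\id+\id\otimes L_{Sa})\delta(b)\big)
\end{align*}
vanish for all $a,b\in A$. This is the case whenever $(S\otimes\id)\Delta=0$ and
$S(a)b=0$ for all $a,b\in A$.
\end{Theorem}

\begin{proof}
We prove the identities $C_1=C_2=-\sigma(E_1)$ and $C_3=-E_2$, using
\eqref{eq:dict} throughout. By Lemma~\ref{lem:H}, the corners of
\eqref{eq:poisson} and \eqref{eq:det} are
\begin{align}
 h_{ab}&=L_ah_b+L_bh_a+\Delta_aK_b^*+\Delta_bK_a^*,\label{eq:c1}\\
 \Delta_{[a,b]}&=\ad_a\Delta_b-\Delta_bK_a^*+h_aL_b^*-L_bh_a,\label{eq:c2}\\
 h_{[a,b]}&=\Alt(\ad_ah_b-h_bK_a^*),\label{eq:c3}\\
 \Delta_{[a,b]}S^*&=\Alt(L_{Sa}h_b-\Delta_{Sb}K_a^*).\label{eq:c4}
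\end{align}
Inserting the definitions of $h$ and $K$ into \eqref{eq:c1} and \eqref{eq:c2}
gives
\begin{align*}
 C_1&=(\Delta_{ab}-L_a\Delta_b)S^*-\Delta_aL_{Sb}^*
 -L_b\Delta_aS^*-\Delta_bL_{Sa}^*,\\
 C_2&=\Delta_aS^*L_b^*-L_b\Delta_aS^*-\Delta_bL_{Sa}^*=-\sigma(E_1).
\end{align*}
By \eqref{eq:asi1} for the product $ba$, we have
$\Delta_{ab}-L_a\Delta_b=\Delta_aL_b^*$. So the first two terms of $C_1$ add up
to $\Delta_a(SL_b-L_{Sb})^*$, which is $\Delta_aS^*L_b^*$ by \eqref{eq:S}. Thus
$C_1=C_2$.

Next subtract \eqref{eq:c3} from \eqref{eq:c4}, and note that
$h_b-\Delta_{Sb}=-\delta_b-S\Delta_b$ by \eqref{eq:S}:
\begin{align*}
 \delta_{[a,b]}&=\Alt\big(K_ah_b+(h_b-\Delta_{Sb})K_a^*\big)\\
 &=\Alt\big(K_a\Delta_bS^*-S\Delta_bK_a^*-K_a\delta_b-\delta_bK_a^*\big)\\
 &=\Alt\big(\ad_a\delta_b+\delta_b\,\ad_a^*\big)-E_2.
\end{align*}
Thus $C_3=-E_2$, and the equivalence follows. For the last assertion, every term
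of $E_1$ and $E_2$ contains $L_{Sc}$, $S\Delta_c$ or the transpose of one of
them, with $c=a$ or $c=b$.
\end{proof}

\begin{Remark}
The equations $E_1=0$ and $E_2=0$ are \cite[(5.8) and (5.9)]{LLB}. In the last two
lines of the latter, a misplaced parenthesis is read so that the first factor is
$L_A(S(a))\otimes\id+\id\otimes L_A(S(a))$, and likewise for $b$. The operator $M$
plays the role of the modular derivation of the Frobenius Poisson algebra $D$
(compare \cite{ZVZ}), although no result about modular derivations is used.
\end{Remark}

\end{document}
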